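\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}

\title{\bfseries How many Y-friezes are there, and how large can they be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the positive integral Y-friezes of every Dynkin type. This settles an enumeration problem of de Saint Germain that had been solved in type $A_n$ and in rank two. In type $D_n$ the answer is $\binom{2n-1}{n-1}-\binom{3n/2-1}{n-1}-\binom{5n/4-1}{n-1}$, omitting terms with fractional arguments, and in types $E_6$, $E_7$, $E_8$ it is $868$, $3945$, $26952$. We also find the largest possible entry in each of the four infinite families.
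\end{abstract}

\section{Introduction}

A frieze of Conway and Coxeter \cite{CC} is an array of positive integers in which every diamond obeys the rule $WE=1+NS$. De Saint Germain \cite{dSG} introduced \textit{Y-friezes}, for which the rule is $WE=(1+N)(1+S)$. Both notions extend to all Dynkin diagrams, and the Y-friezes are then the positive integer solutions of Zamolodchikov's Y-system \cite{FZY}. Every frieze $x$ produces a Y-frieze $\pi(x)$: multiply horizontal neighbors and subtract $1$.

The number of friezes is known in every Dynkin type, thanks to Conway and Coxeter, Fontaine and Plamondon \cite{FP}, Cuntz and Plamondon \cite[Appendix]{BFGST}, and Zhang \cite{Zh}. De Saint Germain raised the same enumeration problem for Y-friezes, along with the question of when $\pi$ is injective or surjective. He proved that each Dynkin type has finitely many Y-friezes,\footnote{He credits the proof to Muller.} counted them in rank two, and conjectured that $\pi$ is onto in type $A_n$. That conjecture was proved in 2026 by Short and Zabolotskii \cite[Theorem B]{SZ} and by Tsang and Wilson \cite[Theorem A]{TW}, and the latter also counted the Y-friezes of type $A_n$ \cite[Theorem B]{TW}. As far as we know, all other types have remained open. Surjectivity cannot be taken for granted: type $G_2$ has $9$ friezes and $21$ Y-friezes.

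Here we treat all the remaining types.

\begin{theorem}[Propositions \ref{prop:liftD} and \ref{prop:liftE}]\label{thm:lift}
Every Y-frieze of type $D_n$, $E_6$, $E_7$ or $E_8$ is of the form $\pi(x)$ for a frieze $x$ of the same type.
\end{theorem}

\begin{theorem}[Corollary \ref{cor:main}]\label{thm:main}
The number of Y-friezes of types $E_6$, $E_7$, $E_8$ and $\mathrm F_4$ is $868$, $3945$, $26952$ and $112$, respectively. In the infinite families, the number of Y-friezes and the largest entry occurring in them are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{lll}
\toprule
type & number & largest entry\\
\midrule
$A_n$, $n\geq1$ & see \cite{TW} & $\min(F_{n+1}^2,\,F_nF_{n+2})$\\
$B_n$, $n\geq3$ & same as for $D_{n+1}$ & $F_{n+2}^2(F_nF_{n+1}-1)$\\
$C_n$, $n\geq3$ odd & $\binom{2n}{n}-\binom{\lfloor 3n/2\rfloor}{n}$ & $F_{2n}^2$\\
$C_n$, $n\geq2$ even & $\binom{2n}{n}+\binom{3n/2}{n}+\binom{\lfloor 5n/4\rfloor}{n}$ & $F_{2n}^2$\\
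$D_n$, $n\geq4$ & $\binom{2n-1}{n-1}-\binom{3n/2-1}{n-1}-\binom{5n/4-1}{n-1}$ & $F_{n+1}^2(F_{n-1}F_n-1)$\\
\bottomrule
\end{tabular}
\end{center}
Here $F_k$ denotes the Fibonacci numbers, $F_1=F_2=1$, and a binomial coefficient whose upper argument is not an integer is read as $0$.
\end{theorem}

The four exceptional counts rest on the known enumeration of ordinary friezes, which is computer-assisted \cite{Zh}. No further machine computation is used. We do not determine the largest entries in those four types.

Here is the precise definition. Let $(c_{ij})$ be a Cartan matrix of finite type, and color the vertices of its diagram by $\epsilon_i\in\{0,1\}$ so that neighbors have different colors.\footnote{In \cite{dSG} the entries are indexed along diagonals. As the diagram is a tree, shifting the rows converts one convention into the other.}

\begin{definition}[Friezes and Y-friezes]
A frieze is an array of positive integers $x_i(t)$, $t\equiv\epsilon_i \pmod 2$, and a Y-frieze is an array of positive integers $y_i(t)$, $t\not\equiv\epsilon_i\pmod 2$, satisfying respectively
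\[
x_i(t-1)x_i(t+1)=1+\prod_{k\neq i}x_k(t)^{|c_{ki}|},\qquad
y_i(t-1)y_i(t+1)=\prod_{k\neq i}\bigl(1+y_k(t)\bigr)^{|c_{ki}|}.
\]
The Y-frieze $\pi(x)$ is given by $y_i(t)=x_i(t-1)x_i(t+1)-1$. If positive real entries are allowed, we speak of a real frieze.
\end{definition}

We call $x_i$ or $y_i$ the $i$-th \textit{row} and $t$ the \textit{column}. Directly from the equations, a frieze or Y-frieze of type $B_n$, $C_n$, $\mathrm F_4$, $G_2$ is one of type $D_{n+1}$, $A_{2n-1}$, $E_6$, $D_4$, respectively, in which the rows permuted by the folding symmetry coincide. This also fixes our convention for $B_n$ versus $C_n$.

Our method comes from Sprung's recent determination of the largest entries of ordinary $B_n$- and $D_n$-friezes \cite{Sp}. He cuts a punctured polygon open along a radius of label $1$, a device going back to Thomas \cite[Appendix]{BM}. The radii then form a chain of type $A$, and he controls the remaining labels through products of \textit{pairs} of entries of that chain. This suits Y-friezes well, since a Y-frieze records nothing but products of pairs.

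\medskip
\textbf{The proof strategy.}

To lift a Y-frieze we must write each row $1+y_i$ as products of consecutive integers, compatibly between rows. The congruence used by Short and Zabolotskii in type $A_n$ carries such a factorization along an arm of the diagram. The new difficulty is the branch vertex, where the factorizations arriving from different arms need not match over the reals. We show by comparing $p$-adic valuations that they do match over the integers.

Two lifts of the same Y-frieze differ by multiplying some entries by $\rho$ and others by $\rho^{-1}$. Halfway between two integral lifts there is a real frieze involving a square root $\sqrt d$. For $d=2,3$ these real friezes come from dissections into quadrilaterals and hexagons, as in type $A_n$ \cite{HJ,An,TW}. We show that in type $D_n$ they can still be cut open, and the three binomial coefficients correspond to $d=1,2,3$. Type $E_7$ has no polygon model, but cutting at an entry equal to $1$ reduces it to types $A$ and $D$.

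Finally, the size of an entry of a Y-frieze is governed by two products of pairs. Sprung's inequality bounds each of them. The sharp answer comes from showing that they cannot both be maximal.

\section{Cutting the punctured polygon}\label{sec:cut}

\paragraph{Continuants.}
Given a sequence $a=(a_j)_{j\in\Z}$, define \textit{labels} $[i,j]$ by
\[
[i,i]=0,\qquad [i,i+1]=1,\qquad [i,j-1]+[i,j+1]=a_j[i,j].
\]
For $j>i$, this is the continuant of $a_{i+1},\dots,a_{j-1}$. By Euler's rule, it is the sum of all products obtained from $a_{i+1}\cdots a_{j-1}$ by replacing disjoint adjacent pairs with $-1$. Let $X_l$ be the row of labels $[i,i+l+1]$, each placed under the middle of the $l$ terms it involves. Thus $X_{-1}=0$, $X_0=1$, $X_1=a$, and
\begin{equation}\label{eq:diamond}
X_l(t-1)X_l(t+1)=1+X_{l-1}(t)X_{l+1}(t).
\end{equation}
To \textit{rescale} a row is to multiply its entries alternately by $\rho$ and $\rho^{-1}$, where $\rho>0$. Rescaling $a$ fixes $X_l$ for even $l$ and rescales it for odd $l$.

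A real frieze of type $A_n$ consists of the rows $X_1,\dots,X_n$ of its first row $a$, called its \textit{quiddity}. Its entries label the diagonals of an $(n+3)$-gon with sides of label $1$, subject to the Ptolemy rule. Throughout this section,
\[
(d,q)\in\{(1,1),(2,2),(3,4)\},\qquad \lambda=\sqrt d=2\cos\frac{\pi}{q+2}.
\]

\begin{theorem}[Conway--Coxeter \cite{CC}, Holm--J\o rgensen \cite{HJ}]\label{thm:HJ}
The real friezes on a polygon with quiddity in $\lambda\Z$ correspond bijectively to the dissections of that polygon into $(q+2)$-gons. The quiddity at a vertex is $\lambda$ times the number of faces there, and the diagonals of label $1$ are those of the dissection.
\end{theorem}

We also use the Raney numbers \cite[Section 7.5]{GKP}. Suppose we attach a dissected polygon, possibly empty, to each of $e$ given sides, using $j$ faces in total. The $e$ sides turn into $N=e+qj$ sides, and the number of ways to do this is
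\begin{equation}\label{eq:raney}
\frac eN\binom{N+j-1}{j}.
\end{equation}

\paragraph{Radii.}
A \textit{slice} consists of one entry from each row, with neighboring rows contributing entries in adjacent columns. Any positive values on a slice extend to a unique real frieze. Number $D_n$, $n\geq4$, so that $1,\dots,n-2$ is a path and the leaves $n-1$, $n$ are attached to $n-2$. The next lemma is the punctured polygon model of \cite{BM,FP}, over the reals.

\begin{lemma}\label{lem:radii}
Let $r=(r_j)$ be a positive real sequence of period $n$, and put
\[
a_j=\frac{r_{j-1}+r_{j+1}}{r_j},\qquad \sigma=\sum_{j=1}^n\frac1{r_jr_{j+1}},\qquad r_j^{\bowtie}=\sigma r_j.
\]
Then
\begin{align}
[i,j]&=r_ir_j\sum_{i\leq l<j}\frac1{r_lr_{l+1}} &&(i\leq j),\label{eq:sum}\\
r_ir_j^{\bowtie}=r_i^{\bowtie}r_j&=[i,j]+[j,i+n] &&(i\leq j\leq i+n).\label{eq:clock}
\end{align}
The rows $X_1,\dots,X_{n-2}$, together with $(\dots,r_0,r_1^{\bowtie},r_2,\dots)$ and $(\dots,r_0^{\bowtie},r_1,r_2^{\bowtie},\dots)$, form a real $D_n$-frieze, where $r_j$ and $r_j^{\bowtie}$ sit in the column of $[j,j+n]$. Every real $D_n$-frieze arises in this way.
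\end{lemma}

\begin{proof}
Both sides of \eqref{eq:sum} satisfy the same recursion in $j$ and agree for $j=i,i+1$. Adding two instances gives \eqref{eq:clock}. In particular $r_jr_j^{\bowtie}=[j,j+n]$ and $r_jr_{j+1}^{\bowtie}=r_j^{\bowtie}r_{j+1}=1+[j+1,j+n]$. Together with \eqref{eq:diamond}, these give the frieze relations.

It remains to show that the slice $[0,2],\dots,[0,n-1],r_0,r_0^{\bowtie}$ can take any positive values $u_2,\dots,u_{n-1},\alpha,\beta$. Put $u_0=0$, $u_1=1$, $u_n=\alpha\beta$ and $r_n=\alpha$, and define $r_j=(\alpha+u_jr_{j+1})/u_{j+1}$ for $j=n-1,\dots,0$. Then $r_0=\alpha=r_n$, and $u_{j+1}/r_{j+1}-u_j/r_j=r_0/(r_jr_{j+1})$. By \eqref{eq:sum}, $u_j=[0,j]$ for $0\leq j\leq n$, and hence $\beta=r_0^{\bowtie}$.
\end{proof}

The $r_j$ and $r_j^{\bowtie}$ are the \textit{plain} and \textit{notched radii}, and \eqref{eq:clock} is called the clock-hand rule in \cite{Sp}. Multiplying $r$ by $\rho$ divides $r^{\bowtie}$ by $\rho$ and changes nothing else.

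\begin{definition}
For $\mu>0$, a $\mu$-quiddity of the punctured $n$-gon is a sequence $a_j\in\mu\Z$ that arises from some $r$ as in Lemma \ref{lem:radii}.
\end{definition}

The quiddity determines $r$ up to a scalar, because the second solution $[0,j]$ of the recursion is unbounded by \eqref{eq:sum}. We say that $r$ is \textit{normalized} if $\min r_j=1$, and then call the $j\in\Z/n\Z$ with $r_j=1$ the \textit{spokes}. For the rest of the section, assume that $n$ is even if $d>1$.

\begin{lemma}\label{lem:spoke}
Let $r$ be the normalized radii of a $\lambda$-quiddity, and let $i$ be a spoke. Then $r_j\in\Z$ if $j-i$ is even, and $r_j\in\lambda\Z$ if $j-i$ is odd.
\end{lemma}

\begin{proof}
We have $r_j=r_1[0,j]-r_0[1,j]$ for all $j$. Taking $j=n$ gives $r_1/r_0=(1+[1,n])/[0,n]$. As $[1,n]\in\Z$ and $[0,n]\in\lambda\Z$, we can write $r_1/r_0=\lambda A/B$ with coprime positive integers $A,B$. If $d>1$ divides $B$, then $r_0/r_1=\lambda(B/d)/A$ with $d\nmid A$, and we reverse the indexing by $j\mapsto1-j$. So we may assume $\gcd(B,dA)=1$.

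Scale $r$ so that $(r_0,r_1)=(B,\lambda A)$. Choose $u_0\in\lambda\Z$ and $u_1\in\Z$ with $u_1r_0-u_0r_1=1$, and extend $u$ by the recursion. Then $u_{j+1}r_j-u_jr_{j+1}=1$ for all $j$. Moreover, $r_j$ lies in $\Z$ for even $j$ and in $\lambda\Z$ for odd $j$, and the reverse holds for $u_j$. In particular, all positive terms of either sequence are at least $1$. The ratio $u_j/r_j$ increases from $-\infty$ to $\infty$, so $u_j\leq0<u_{j+1}$ for some $j$. For this $j$ we get $1\geq u_{j+1}r_j$, and so $r_j=1$. Our scaling is therefore the normalized one, and for $d>1$ all spokes are even.
\end{proof}

\begin{proposition}\label{prop:cut}
The punctured $n$-gon has $\lambda$-quiddities only if $q\mid n$. In that case:
\begin{enumerate}[label=(\alph*)]
\item For $1\leq s\leq n/q$, there are $q\binom{n+n/q-s-1}{n-1}$ of them with $s$ spokes, and there are $\binom{n+n/q-1}{n-1}$ in all.
\item If there are $s$ spokes and $r$ is normalized, then $\sigma=\lambda s$.
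\item If there are $s$ spokes, then one period of the rows $X_1,\dots,X_{n-2}$ contains $n/q-s$ entries equal to $1$. The exception is $d=s=1$, when it contains one fewer.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $0$ is a spoke, and cut along it. We get an $(n+2)$-gon with vertices $*,0,1,\dots,n$, where $*$ is the former puncture, and with labels $[i,j]$ and $[*,j]=r_j$. These labels are the determinants of pairs of the vectors $v_*=(0,-1)$ and $v_j=(r_j,[0,j])$, so they satisfy the Ptolemy rule. All sides have label $1$. The quiddity is
\[
r_1,\ a_1,\ \dots,\ a_{n-1},\ r_{n-1},\ [0,n],
\]
and it lies in $\lambda\Z$ by Lemma \ref{lem:spoke}. Theorem \ref{thm:HJ} gives a dissection into $n/q$ faces. The other spokes are its diagonals at $*$, so $s$ faces meet $*$. Hence $\sigma=[0,n]=\lambda s$, which is (b).

Conversely, a dissection yields $r_0=1,r_1,\dots,r_n=1$. The periodic extension defines a $\lambda$-quiddity with a spoke at $0$, because $a_0=r_1+r_{n-1}\in\lambda\Z$ and all $r_j\geq1$. The $s$ faces at $*$ have $qs$ sides away from $*$. With $j=n/q-s$, formula \eqref{eq:raney} thus counts $\frac{qs}{n}\binom{n+j-1}{j}$ quiddities having $s$ spokes, one of which is $0$. Multiplying by $n/s$ gives the first formula in (a), and summing over $s$ gives the second.

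For (c), if $i<0<j$ then \eqref{eq:sum} gives $[i,j]=r_j[i,0]+r_i[0,j]\geq2$. So the entries equal to $1$ are the $n/q-s$ diagonals of the dissection that avoid $*$, except that $[0,n]$ does not lie in the rows considered. By (b), $[0,n]=1$ only for $d=s=1$.
\end{proof}

For $d=1$ these statements are known, see \cite{BM,FP,Br} and \cite[Observation 2.2]{Sp}. Dissections of punctured polygons were related to friezes by Banaian and Chen \cite{BC} and counted by Adams and Banaian \cite{AB}. Note that (b) recovers the classification of \cite{FP}: the $D_n$-friezes with a given quiddity correspond to the factorizations $s=ee'$, with plain radii $er_j$ and notched radii $e'r_j$.

\section{Lifting Y-friezes to friezes}

Let $y$ be a Y-frieze of type $D$ or $E$. A \textit{factorization of row $i$} is a positive real sequence $z$ with $z(t-1)z(t+1)=1+y_i(t)$ for all $t$. It exists and is unique up to rescaling. If $z$ is integral, then $y_i(t\pm1)\equiv-1\pmod{z(t)}$, and the relation at $i$ gives:

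\begin{observation}\label{obs:cong}
If $z$ is an integral factorization of row $i$, then $\prod_k(1+y_k(t))\equiv1\pmod{z(t)}$, where $k$ runs over the neighbors of $i$. In particular, if $z(t)$ divides all but one of these $y_k(t)$, it divides the last one too.
\end{observation}

We pass from products of pairs to single entries as follows.

\begin{observation}\label{obs:rank}
Let $u_i$ and $v_j$ be finitely many positive reals with all $u_iv_j\in\Z$. Then for some $\rho>0$, all $\rho u_i$ and all $\rho^{-1}v_j$ are integers.
\end{observation}

Indeed, the $u_i$ have rational ratios, and we choose $\rho$ so that the $\rho u_i$ are integers with greatest common divisor $1$.

An \textit{arm} is the path $v_1,\dots,v_k$ from a leaf to the branch vertex. Put $w_0=0$ and $w_l=y_{v_l}$ for $1\leq l\leq k$. Define $w_{k+1}$ by $1+w_{k+1}=(1+y_u)(1+y_{u'})$, where $u,u'$ are the other two neighbors of $v_k$. Then
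\[
w_l(t-1)w_l(t+1)=(1+w_{l-1}(t))(1+w_{l+1}(t))\qquad(1\leq l\leq k).
\]
Let $a$ be any factorization of row $v_1$, and form its continuants. By \eqref{eq:diamond}, the rows $X_{l-1}X_{l+1}$ satisfy the same recursion as the $w_l$, and they agree with them for $l=0,1$. Therefore
\begin{equation}\label{eq:arm}
w_l=X_{l-1}X_{l+1},\qquad X_l(t-1)X_l(t+1)=1+w_l(t)\qquad(0\leq l\leq k+1).
\end{equation}
In particular $X_0,\dots,X_{k+2}$ are positive. The integrality of the even rows below is the argument of Short and Zabolotskii \cite[Lemma 8]{SZ}.

\begin{lemma}\label{lem:arm}
\begin{enumerate}[label=(\alph*)]
\item The row $X_l$ is integral for even $l\leq k+2$.
\item If $a$ has an even period that is at most $2k+2$, then some rescaling of $a$ is integral.
\item Let $z$ be an integral factorization of row $v_k$ with $z(t)\mid w_{k-1}(t)$ for all $t$. If $k$ is even, then $X_k=z$ for every choice of $a$. If $k$ is odd, then $X_k=z$ for some integral choice of $a$.
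\end{enumerate}
\end{lemma}

\begin{proof}
(a) The rows $X_0=1$ and $X_2=w_1$ are integral. Suppose $X_{l-2}$ and $X_l$ are, with $l\leq k$. Then $X_l$ divides $w_{l-1}$, so it divides $w_{l+1}=X_lX_{l+2}$ by Observation \ref{obs:cong}.

(b) We show by induction on $j-i$ that $a_ia_j\in\Z$ when $j-i$ is odd and $0<j-i\leq k+1$. The continuant of $a_i,\dots,a_j$ is an integer by (a). One of its terms in Euler's rule is $\pm a_ia_j$. Every other term is, up to sign, a product of pairs whose indices have a smaller odd difference, so it is an integer. By periodicity, $a_ia_j\in\Z$ whenever $j-i$ is odd, and Observation \ref{obs:rank} applies.

(c) Put $Z_k=z$ and $Z_{l-2}=w_{l-1}/Z_l$ for $l=k,k-2,\dots$, as long as $l\geq2$. The recursion for $w$ gives $Z_l(t-1)Z_l(t+1)=1+w_l(t)$. The rows $Z_k$ and $Z_{k-2}$ are integral by hypothesis. The argument of (a), run toward the leaf, shows that all $Z_l$ are integral. If $k$ is odd, take $a=Z_1$. If $k$ is even, then $Z_0(t-1)Z_0(t+1)=1$ forces $Z_0=1=X_0$. In both cases \eqref{eq:arm} gives $Z_l=X_l$ throughout.
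\end{proof}

\begin{proposition}\label{prop:liftD}
Every Y-frieze $y$ of type $D_n$ satisfies $y_{n-1}=y_n$ and lies in the image of $\pi$.
\end{proposition}

\begin{proof}
Write $f=y_{n-1}$, $f'=y_n$ and $h=y_{n-3}$. Both $f$ and $f'$ are integral factorizations of row $n-2$. Observation \ref{obs:cong} gives, in every column,
\[
f\mid f'+h(1+f')\qquad\text{and}\qquad f'\mid f+h(1+f).
\]
Suppose $\nu(f(t))>\nu(f'(t))$ for some $p$-adic valuation $\nu$. The first divisibility forces $\nu(h(t))\leq\nu(f'(t))<\nu(f(t))$. Since $f(t)f(t+2)=f'(t)f'(t+2)$, we have $\nu(f'(t+2))>\nu(f(t+2))$, and the second divisibility forces $\nu(h(t+2))\leq\nu(f(t+2))$. Hence $f(t)f(t+2)=1+y_{n-2}(t+1)$ does not divide $h(t)h(t+2)$. This contradicts the relation at the vertex $n-3$. By symmetry $f=f'$, and then $f\mid h$ by Observation \ref{obs:cong}.

Apply Lemma \ref{lem:arm}(c) to the arm $1,\dots,n-2$ with $z=f$. We obtain $a$ with $X_{n-2}=f$. Let $x_l=X_l$ for $l\leq n-2$, let $x_{n-1}$ be any factorization of row $n-1$, and let $x_n=X_{n-1}/x_{n-1}$. By \eqref{eq:arm}, $x$ is a real frieze with $\pi(x)=y$. In particular, $a$ has period $n$ by Lemma \ref{lem:radii}.

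We may now repeat this construction with $a$ integral, by Lemma \ref{lem:arm}(c) if $n$ is odd and by Lemma \ref{lem:arm}(b) if $n$ is even. Then all labels $[i,j]$ are integers, and by \eqref{eq:clock} so are all products $r_ir_j^{\bowtie}$. By Observation \ref{obs:rank} we can make the radii integral as well, without changing $\pi(x)$.
\end{proof}

We number $E_n$ as Bourbaki does: $1,3,4,5,\dots,n$ is a path, and $2$ is attached to $4$.

\begin{proposition}\label{prop:liftE}
The map $\pi$ is surjective in type $E_7$ and bijective in types $E_6$ and $E_8$.
\end{proposition}

\begin{proof}
Any lift of $y$ must have
\begin{equation}\label{eq:forced}
x_4=y_2,\qquad x_3=y_1,\qquad x_1=y_3/x_4,\qquad x_6=y_5/x_4,
\end{equation}
so we take these as definitions. By the relations at $2,1,3,5$, they are factorizations of the rows $4,3,1,6$. On the arm $1,3,4$ with $a=x_1$, equation \eqref{eq:arm} gives $X_2=x_3$ and $X_3=x_4$. The row $P=X_4=y_4/x_3$ is integral by Lemma \ref{lem:arm}(a). Expanding the continuants, we find
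\begin{align}
x_4(t+2)&=x_3(t+1)x_1(t+4)-x_1(t),\label{eq:K3}\\
P(t+2)&=x_3(t)x_3(t+4)-x_1(t-1)x_1(t+5).\label{eq:K4}
\end{align}

\textit{The rows $x_1$ and $x_6$ are integral.} Put $N=x_1+x_6+x_1x_4x_6$, so that $1+x_4N=(1+y_3)(1+y_5)$. Subtracting $1$ from the relation for $y$ at the vertex $4$ and dividing by $x_4(t)$ gives
\begin{equation}\label{eq:branch}
x_4(t-2)x_4(t)x_4(t+2)-x_4(t-2)-x_4(t+2)=1+(1+x_4(t))N(t).
\end{equation}
Thus $x_4N$ and $(1+x_4)N$ are integral, and so is
\[
N=x_1+x_6(1+y_3)=x_6+x_1(1+y_5).
\]
Consequently, if one of $x_1(t)$, $x_6(t)$ has negative $p$-adic valuation, then both do. Assume this happens. By \eqref{eq:K3}, $x_1(t+4)$ has negative valuation too. Since $x_1x_4$ is integral, $p$ divides $x_4(t)$ and $x_4(t+4)$. Since $x_1$ and $x_6$ are factorizations, $x_1(t+2)$ and $x_6(t+2)$ have positive valuation, so $p\mid N(t+2)$. Now \eqref{eq:branch} in column $t+2$ says $0\equiv1\pmod p$, a contradiction.

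\textit{The long arm.} We have just seen that $x_4\mid y_5$. So Lemma \ref{lem:arm}(c) applies to the arm $n,n-1,\dots,4$, with $k=n-3$ and $z=x_4$. Let $x_n,\dots,x_4$ be the resulting rows $X_1,\dots,X_k$, which is consistent with \eqref{eq:forced}, and put $x_2=P/x_5$. By \eqref{eq:arm} for the two arms, $x$ is a real frieze with $\pi(x)=y$.

For $n=6,8$, the number $k$ is odd and $x_n$ is integral. For $n=7$, the rows of a real frieze repeat after $10=2k+2$ entries \cite[Section 8]{FZ4}, so Lemma \ref{lem:arm}(b) lets us choose $x_7$ integral. In every case, the continuants $x_n,\dots,x_5$ and $X_{k+1}=x_2x_3$ are then integral.

\textit{The row $x_2$ is integral.} On the arm $2,4$, the analogue of \eqref{eq:K3} is
\[
x_3(t+2)x_5(t+2)=x_4(t+1)x_2(t+4)-x_2(t).
\]
So if $x_2(t)$ has negative $p$-adic valuation, then so does $x_2(t+4)$. As $x_2x_3$ is integral, $p$ divides $x_3(t)$ and $x_3(t+4)$. Also $x_2(t+2)$ has positive valuation, so $p\mid P(t+2)$. By \eqref{eq:K4}, $p$ divides $x_1(t-1)$ or $x_1(t+5)$. This is impossible, since these divide $1+x_3(t)$ and $1+x_3(t+4)$, respectively.

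\textit{Uniqueness.} In addition to \eqref{eq:forced}, a lift has $x_5=y_6$ in type $E_6$, and it has $x_7=y_8$, $x_5=y_6/x_7$, $x_8=y_7/x_6$ in type $E_8$. In both types $x_2=y_4/(x_3x_5)$.
\end{proof}

\section{Counting Y-friezes of types \texorpdfstring{$B_n$, $C_n$ and $D_n$}{Bn, Cn and Dn}}

\begin{theorem}\label{thm:countD}
For $n\geq4$, the number of Y-friezes of type $D_n$ is $\binom{2n-1}{n-1}-\binom{3n/2-1}{n-1}-\binom{5n/4-1}{n-1}$.
\end{theorem}

\begin{proof}
For a real $D_n$-frieze $x$, the rows of $\pi(x)$ are $X_{l-1}X_{l+1}$ for $l\leq n-2$, followed by two copies of $X_{n-2}$. So every $1$-quiddity $a$ of the punctured $n$-gon gives a Y-frieze, and every Y-frieze arises in this way by Proposition \ref{prop:liftD}. The first row $a_ja_{j+1}-1$ determines $a$ up to rescaling. If $n$ is odd, no nontrivial rescaling has period $n$, and Proposition \ref{prop:cut}(a) finishes the proof.

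Let $n$ be even. Rescaling $r$ by $\rho^{-1/2}$ rescales $a$ by $\rho$ and leaves $\pi(x)$ unchanged. Hence the Y-friezes correspond bijectively to the $1$-quiddities with $\gcd(a_0,a_2,\dots)=1$. For a positive integer $d$, let $N_d$ be the number of $1$-quiddities for which $d$ divides this gcd. Rescaling by $d^{-1/2}$ shows that $N_d$ is the number of $\sqrt d$-quiddities. At a largest radius we have $a_j\leq2$, so $N_d=0$ for $d\geq5$. By M\"obius inversion, there are $N_1-N_2-N_3$ Y-friezes. Now apply Proposition \ref{prop:cut}(a).
\end{proof}

For $n=4,\dots,8$ we get $21$, $126$, $406$, $1716$, $6069$. The equality $y_{n-1}=y_n$ of Proposition \ref{prop:liftD} gives:

\begin{corollary}\label{cor:B}
For $n\geq3$, folding identifies the Y-friezes of type $B_n$ with all Y-friezes of type $D_{n+1}$.
\end{corollary}

In type $D_4$ that equality holds for every pair of leaves. So type $G_2$ has $21$ Y-friezes, in agreement with \cite{dSG}.

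\begin{theorem}\label{thm:countC}
For $n\geq2$, the number of Y-friezes of type $C_n$ is as stated in Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
We count the Y-friezes of type $A_{2n-1}$ fixed by the diagram symmetry. On real friezes, this symmetry is the half-turn of the $(2n+2)$-gon.

By \cite{SZ,TW}, a Y-frieze $y$ of type $A_{2n-1}$ has an integral lift, and its real lifts are obtained by rescaling the quiddity $a$. Let $g_0$ and $g_1$ be the gcds of the $a_j$ with even and odd $j$, and put $d=g_0g_1$. Exactly one real lift has a quiddity that is a scalar multiple of an integer sequence in which both gcds are $1$. We call it \textit{balanced}; the scalar is $\sqrt d$. By uniqueness, $y$ is symmetric if and only if its balanced lift is.

We have $d\leq3$, because the continuants of a sequence with all terms at least $2$ never return to $0$. It follows that for $d=2,3$, every real frieze with quiddity in $\sqrt d\,\Z$ is balanced. It has exactly two integral rescalings, with $(g_0,g_1)=(d,1)$ and $(1,d)$. These rescalings account for all unbalanced integral friezes.

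For $(d,q)$ as in Section \ref{sec:cut}, let $S_d$ be the number of centrally symmetric dissections into $(q+2)$-gons. If $n$ is even, the half-turn exchanges $g_0$ and $g_1$, so every symmetric integral frieze is balanced. By Theorem \ref{thm:HJ}, the count is $S_1+S_2+S_3$. If $n$ is odd, the half-turn commutes with rescaling, and the count is $(S_1-2S_2-2S_3)+S_2+S_3$.

It remains to compute $S_d$. There are $2n/q$ faces, so $S_d=0$ unless $q\mid2n$. The center of the polygon lies on a diagonal if $2n/q$ is even, and inside a face if $2n/q$ is odd. This central piece has $e$ pairs of opposite vertices, with $e=1$ or $e=q/2+1$ respectively. In both cases $n+1=e+qj$ with $j=\lfloor n/q\rfloor$. Marking one of those pairs and using \eqref{eq:raney} on half of the polygon gives
\[
eS_d=(n+1)\cdot\frac e{n+1}\binom{n+j}{j}.
\]
So $S_d=\binom{n+\lfloor n/q\rfloor}{n}$ whenever $q\mid 2n$.
\end{proof}

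\section{Counting Y-friezes of exceptional type}

There are $868$, $4400$, $26952$ and $112$ friezes of types $E_6$, $E_7$, $E_8$ and $\mathrm F_4$ \cite{FP,BFGST,Zh}. The bijection $\pi$ in type $E_6$ commutes with the diagram symmetry. So Proposition \ref{prop:liftE} yields:

\begin{corollary}\label{cor:E68}
There are $868$, $26952$ and $112$ Y-friezes of types $E_6$, $E_8$ and $\mathrm F_4$.
\end{corollary}

We turn to $E_7$, with the rows $2,3,5,7$ in the even columns. Give the rows $1,3,4,6$ degree $0$, and put
\begin{equation}\label{eq:deg}
\deg x_5(t)=(-1)^{t/2},\qquad \deg x_2(t)=\deg x_7(t)=-(-1)^{t/2}.
\end{equation}
The frieze relations are homogeneous. A Y-frieze determines the rows of degree $0$ of a lift by \eqref{eq:forced}. It also determines $x_5x_7$ and $x_2x_5$, and it determines $x_7$ up to rescaling. So two friezes have the same image exactly when they differ by multiplying each entry by $\rho^{\deg}$, for some $\rho$.

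Let $g(x)$ be the gcd of the entries of degree $1$. Every fiber of $\pi$ then contains exactly one frieze with $g(x)=1$. Modulo $g(x)$ we have $x_4(1)=x_2(0)x_2(2)-1\equiv-1$. But $x_4(1)$ is also the continuant of four consecutive entries of row $7$, so $x_4(1)\equiv+1$ by Euler's rule. Hence $g(x)\in\{1,2\}$. Call a frieze \textit{even} if all its entries of degree $1$ are even. We have shown that
\begin{equation}\label{eq:E7}
\#\{\text{Y-friezes of type }E_7\}=4400-\#\{\text{even friezes of type }E_7\}.
\end{equation}

We count the even friezes by cutting them, using the following facts about simply laced types.
\begin{enumerate}[label=(C\arabic*)]
\item The entries of a frieze are the values of the cluster variables of the coefficient-free cluster algebra of that type. A slice is a cluster, whose quiver is the diagram oriented from left to right. In type $E_7$ there are $70$ cluster variables, ten in each row \cite{FZY,FZ4}. The variables in any four consecutive columns generate the algebra \cite[Corollary 1.21]{BFZ}.
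\item The cluster variables of value $1$, which we call the \textit{ones} of the frieze, lie in a common cluster. Deleting some ones from a cluster that contains them leaves a frieze on the smaller quiver. Its cluster variables correspond bijectively, with the same values, to the other variables compatible with the deleted ones. In particular, it retains all the remaining ones \cite{GM}.
\item The only connected simply laced types of rank at most $7$ that have a frieze without ones are $D_4$ and $D_6$. This is the classification in \cite[Section 1.4]{GM}, whose hypothesis was proved in \cite{Zh}.
\end{enumerate}
Deleting all the ones of an $E_7$-frieze thus leaves the empty type, $D_4$ or $D_6$. So there are seven ones, three ones, or a single one. A single one lies in row $1$, as no other vertex has complement $D_6$.

\begin{lemma}\label{lem:one}
Every even frieze of type $E_7$ has a one of degree $0$.
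\end{lemma}

\begin{proof}
Suppose not. Then all ones have degree $-1$. We rule out the rows $5$, $2$, $7$ in turn, shifting columns by multiples of $4$ as needed.

\textit{Row $5$.} Suppose $x_5(2)=1$, and put $b=x_7(2)$, which is even. Then $x_6(1)x_6(3)=1+b$, and both factors are at least $b-1$ by the relation at $7$. So $b=2$ and one factor is $1$, a contradiction.

\textit{Row $2$.} Suppose $x_2(0)=1$. Deleting it from the slice in columns $0,1$ gives a frieze of type $A_6$ on the path $7,6,5,4,3,1$. This frieze agrees with $x$ for $|t|\leq4,3,2,1,2,3$ in those rows, respectively, because computing these entries uses the relation at $4$ only in column $0$. By glide symmetry, its quiddity is
\[
(a_1,\dots,a_9)=\bigl(x_7(-4),x_7(-2),x_7(0),x_7(2),x_7(4),x_1(-3),x_1(-1),x_1(1),x_1(3)\bigr).
\]
Consider the corresponding triangulated $9$-gon, with vertices taken modulo $9$. Its ears, the vertices with $a_j=1$, lie among $1,3,5$. The labels $[i,j]$ with $0\leq i<j\leq6$ and $j-i\geq3$ are entries of $x$ in the rows $6,5,4,3$. So none of these diagonals is in the triangulation.

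Remove all ears. The remaining polygon has at least six vertices, so it has two ears of its own. A vertex strictly between $0$ and $6$ cannot be one, as it would be cut off by a diagonal just excluded. Nor can $7$ or $8$, whose neighbors have not changed. So the new ears are $0$ and $6$, which means that $1$ and $5$ were removed. The triangulation therefore consists of the triangles $012$, $802$, $456$, $467$ and a triangulated pentagon $23478$. Since $a_2$ and $a_4$ are even, the vertices $2$ and $4$ each meet an even number of triangles of the pentagon. But a pentagon has quiddity $(1,3,1,2,2)$ up to rotation, and its even terms are adjacent. This is a contradiction.

\textit{Row $7$.} All ones now lie among the five variables $x_7(4j)$, $j\in\Z/5\Z$. By (C3) there are exactly three, so two are consecutive, say $x_7(0)=x_7(4)=1$. Put $u=x_7(2)$ and $v=x_7(6)$, both even. Then $x_5(2)=u-2$ and $x_4(3)=(v-1)(u-2)-1$. Take the slice
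\[
x_7(0),\ x_6(1),\ x_5(2),\ x_4(3),\ x_3(2),\ x_2(2),\ x_1(3).
\]
Mutation at $6$ replaces $x_6(1)$ by $(x_7(0)+x_5(2))/x_6(1)=x_7(4)$ and does not change the quiver on $1,\dots,5$. Deleting the two ones gives a $D_5$-frieze, in which $(1+x_4(3))/x_5(2)=v-1$ is an odd radius. Its radii are $er_j$ and $e'r_j$ with $ee'=s\leq5$. An odd radius excludes $e=e'=2$, so $e=1$ or $e'=1$. By Proposition \ref{prop:cut}(c), the $D_5$-frieze then has five ones. Thus $x$ has seven, a contradiction.
\end{proof}

\begin{theorem}\label{thm:E7}
There are $455$ even friezes of type $E_7$, and hence $3945$ Y-friezes.
\end{theorem}

\begin{proof}
Let $i\in\{1,3,4,6\}$. The relations of $E_7\setminus\{i\}$ are also homogeneous for \eqref{eq:deg}, so it makes sense to speak of even friezes of that type. For a frieze $x'$, let $o(x')$ be its number of ones of degree $0$.

Fix a variable $x_i(t)$, and delete it from the slice in columns $t,t+1$. This is a bijection from the real friezes $x$ with $x_i(t)=1$ to the real friezes $x'$ of type $E_7\setminus\{i\}$. Outside row $i$, the two agree in the columns $t-1,\dots,t+2$. The remaining entry $x_i(t+2)$ of these columns has degree $0$ and is a polynomial in the slice. By (C1), integrality can be tested in these four columns. So can evenness, because a monomial of degree $1$ in the generators contains a generator of degree $1$. Thus even friezes correspond to even friezes, and $o(x)=1+o(x')$ by (C2). By Lemma \ref{lem:one}, the number of even friezes of type $E_7$ is
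\begin{equation}\label{eq:double}
10\,(W_1+W_3+W_4+W_6),\qquad W_i=\sum_{x'\text{ even of type }E_7\setminus\{i\}}\frac1{1+o(x')}.
\end{equation}

Multiplying by $2^{-\deg/2}$ identifies the even friezes with the real friezes whose entries lie in $\Z$ in degree $0$ and in $\sqrt2\,\Z$ otherwise. We go through the components that occur.

\textit{Type $A$.} A component $A_1$ or $A_2$ of degree $0$ has $2$ or $5$ friezes, with $o=1$ or $2$. The other components of type $A_1$, $A_3$, $A_5$ have a quiddity of alternating degree. By Theorem \ref{thm:HJ}, their even friezes are the quadrangulations of a square, a hexagon and an octagon. There are $1$, $3$, $12$ of these, with $o=0,1,2$.

\textit{Type $D_5$.} The radii of one kind, say the plain ones, have degree $1$. The other radii have degree $-1$, and all other entries have degree $0$. So a frieze is even when $e$ is even in $s=ee'$. By Proposition \ref{prop:cut}, $s=2$ gives $35$ friezes with $o=3$, and $s=4$ gives $5\cdot2$ friezes with $o=1$.

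\textit{Type $D_6$.} After multiplying by $2^{-\deg/2}$, row $7$ is a $\sqrt2$-quiddity. There are $42$, $12$, $2$ of these with $s=1,2,3$ spokes. The two radii at a spoke have product $\sqrt2\,s$. The one in row $3$ must be an integer $e$, and the one in row $2$ must be $\sqrt2\,e'$, so $ee'=s$. Row $3$ then consists of $er_j$ at even distance from the spoke and $\sqrt2\,e'r_j$ at odd distance, and row $2$ is the other way around. By Lemma \ref{lem:spoke}, every factorization $s=ee'$ is allowed. Row $3$ contains $s$ ones if $e=1$ and none otherwise, and there are $3-s$ further ones by Proposition \ref{prop:cut}(c). We get $56$ friezes with $o=3$, $12$ with $o=1$, and $2$ with $o=0$.

Combining the components gives:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cllc}
\toprule
$i$ & $E_7\setminus\{i\}$ & even friezes & $W_i$\\
\midrule
$1$ & $D_6$ & $56$ with $o=3$, \ $12$ with $o=1$, \ $2$ with $o=0$ & $22$\\
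$3$ & $A_1\times A_5$ & $2\cdot12$ with $o=3$ & $6$\\
$4$ & $A_2\times A_1\times A_3$ & $5\cdot1\cdot3$ with $o=3$ & $15/4$\\
$6$ & $D_5\times A_1$ & $35$ with $o=3$, \ $10$ with $o=1$ & $55/4$\\
\bottomrule
\end{tabular}
\end{center}
So \eqref{eq:double} equals $455$, and \eqref{eq:E7} gives $3945$.
\end{proof}

\section{Bounds on the entries of Y-friezes}

A \textit{chain} is a sequence of positive integers $1=c_0,c_1,\dots,c_L=1$ with $c_j\mid c_{j-1}+c_{j+1}$ for $0<j<L$. Its \textit{weight} is the number of terms larger than $1$. The first bound below is due to Cheah and de Saint Germain \cite{CdSG}, and the second to Sprung.

\begin{proposition}[{\cite[Corollary 3.4 and Lemma 4.2]{Sp}}]\label{prop:pair}
In a chain of weight $m$, we have $c_j\leq F_{m+2}$, and $c_jc_l\leq F_{m+1}F_{m+2}$ for $j\neq l$. Moreover, $(n-m)F_{m+1}F_{m+2}\leq F_nF_{n+1}$ for $n\geq4$ and $0\leq m<n$.
\end{proposition}

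\begin{theorem}\label{thm:maxA}
The largest entry of a Y-frieze is $\min(F_{n+1}^2,F_nF_{n+2})$ in type $A_n$, and $F_{2n}^2$ in type $C_n$.
\end{theorem}

\begin{proof}
By \cite{SZ,TW}, an entry in type $A_n$ has the form $y=[i,j+1][i+1,j]=[i,j][i+1,j+1]-1$ for a triangulated $(n+3)$-gon. Hence
\[
y(y+1)=\bigl([i,j][i,j+1]\bigr)\cdot\bigl([i+1,j][i+1,j+1]\bigr).
\]
The labels at the vertex $i$ form a chain of weight $n+1-a_i$, and likewise at $i+1$. Since $a_i$ and $a_{i+1}$ are not both $1$, Proposition \ref{prop:pair} gives $y(y+1)\leq F_{n+1}F_{n+2}\cdot F_nF_{n+1}$. By Cassini's identity, $F_{n+1}^2$ and $F_nF_{n+2}$ are consecutive integers. So $y$ is at most the smaller of the two.

For sharpness, take the zigzag triangulation with triangles $u_lu_{l+1}u_{l+2}$, $0\leq l\leq n$. The Ptolemy rule gives $u_ku_l$ the label $F_{l-k}$ for $k<l$. The four labels joining the sides $u_0u_1$ and $u_{n+1}u_{n+2}$ are $F_n,F_{n+1},F_{n+1},F_{n+2}$, so equality holds. In type $A_{2n-1}$ the zigzag is centrally symmetric and the bound is $F_{2n}^2$, which settles type $C_n$.
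\end{proof}

In type $D_n$ both pairs lie in the same chain, so we need to bound the second largest product. Put $\Gamma_0=1$ and $\Gamma_m=F_mF_{m+2}$ for $m\geq1$.

\begin{lemma}\label{lem:second}
In a chain of weight $m$, at most one term exceeds $F_{m+1}$, and at most one of the products $c_jc_{j+1}$ exceeds $\Gamma_m$. Moreover, $(n-m)\Gamma_m\leq\Gamma_{n-1}$ for $n\geq4$ and $0\leq m<n$.
\end{lemma}

\begin{proof}
The first two claims are clear for $m=0$. Otherwise, choose a largest term $c_l$ that has a smaller neighbor. Then $c_l=c_{l-1}+c_{l+1}$, and, as in \cite{CdSG,Sp}, deleting $c_l$ leaves a chain of weight $m-1$. By Proposition \ref{prop:pair}, all other terms are at most $F_{m+1}$, and all products $c_jc_{j+1}$ not involving $c_l$ are at most $F_mF_{m+1}\leq\Gamma_m$. The first claim, applied to the shorter chain, shows that one of $c_{l\pm1}$ is at most $F_m$. Its product with $c_l$ is at most $F_mF_{m+2}$.

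For $n=4$, the last claim says that $4,6,6,10\leq10$. It follows for larger $n$ by induction, because $\Gamma_n\geq2\Gamma_{n-1}$ and $n+1-m\leq2(n-m)$ for $m<n$.
\end{proof}

\begin{theorem}\label{thm:maxD}
For $n\geq4$, the largest entry of a Y-frieze of type $D_n$ is $F_{n+1}^2(F_{n-1}F_n-1)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:liftD}, the Y-frieze comes from a $1$-quiddity, say with $s$ spokes. Cutting along a spoke turns the normalized radii into a chain of weight $m=n-s$, and $\sigma=s$.

An entry in one of the rows $1,\dots,n-2$ is $y=[i,j][i+1,j+1]-1$ with $i+2\leq j\leq i+n-1$. Put $P=r_ir_{i+1}$ and $Q=r_jr_{j+1}$, which are products at two different places of the chain. Compared with $\sigma$, the sum \eqref{eq:sum} for $[i,j]$ omits the term $1/Q$, and the sum for $[i+1,j+1]$ omits the term $1/P$. Therefore
\begin{equation}\label{eq:PQ}
y+1\leq PQ\Bigl(s-\frac1Q\Bigr)\Bigl(s-\frac1P\Bigr)=(sP-1)(sQ-1),
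\end{equation}
with equality if $j=i+n-1$. By Proposition \ref{prop:pair} and Lemma \ref{lem:second}, the larger of $sP,sQ$ is at most $F_nF_{n+1}$ and the smaller is at most $F_{n-1}F_{n+1}$. So
\[
y\leq(F_nF_{n+1}-1)(F_{n-1}F_{n+1}-1)-1=F_{n+1}^2(F_{n-1}F_n-1).
\]
The entries of the last two rows are $sr_jr_{j+1}-1\leq F_nF_{n+1}-1$, which is smaller.

For sharpness, start from the chain $(1,2,1)$ and repeatedly insert the sum of the largest term and its larger neighbor between them. This gives $(1,3,2,1)$, then $(1,3,5,2,1)$, and so on. At weight $n-1$ we have the radii of a $1$-quiddity with $s=1$, in which some $r_i=F_{n+1}$ has the neighbors $F_n$ and $F_{n-1}$. Taking $j=i+n-1$ in \eqref{eq:PQ} attains the bound.
\end{proof}

\begin{corollary}\label{cor:main}
Theorem \ref{thm:main} holds. In particular, the number of Y-friezes is known in every Dynkin type.
\end{corollary}

\begin{proof}
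The counts are Theorems \ref{thm:countD}, \ref{thm:countC} and \ref{thm:E7} and Corollary \ref{cor:E68}. The maxima are Theorems \ref{thm:maxA} and \ref{thm:maxD}. Corollary \ref{cor:B} transfers both from $D_{n+1}$ to $B_n$. The types $A_n$ and $G_2$ were counted in \cite{TW} and \cite{dSG}.
\end{proof}

\end{document}
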